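\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}

\title{Quantum Disc Bundles and the Gysin Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gysin sequence, quantum lens spaces, Toeplitz algebra}
\subjclass[2020]{46L80; 46L85; 58B34}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}

\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\mathrm{rk}}
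\newcommand{\End}{\mathrm{End}}
\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\Ind}{\mathrm{Ind}_{\mathfrak{D}}}
\newcommand{\hInd}{\mathrm{Ind}_{\widehat{\mathfrak{D}}}}

\begin{document}

\begin{abstract}
We give an elementary proof of the Gysin sequence of Arici, Brain and Landi for quantum lens spaces, and of its isomorphism with the mapping cone sequence. Each quantum lens space bounds a bundle of quantum discs over quantum projective space. An induction over cells shows that both the closed and the open disc bundle have the K-theory of the base. The Gysin sequence is then the six term sequence of the disc bundle and its boundary.
\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

The subject of this paper is the exact sequence
\begin{equation}\tag{\ref{gysin}}
0\to K_1(A)\xrightarrow{\ \Ind\ }K_0(F)\xrightarrow{\ \alpha\ }K_0(F)\xrightarrow{\ j_*\ }K_0(A)\to 0
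\end{equation}
of Arici, Brain and Landi \cite{ABL}. Here $A=C(\rL^{(n,r)}_q)$ and $F=C(\CP^n_q)$ are the algebras of a quantum lens space and of a quantum projective space, $j$ is the inclusion, $\alpha$ is multiplication by the Euler class $1-[\LL_{-r}]$ and $\Ind$ is the index map of the circle action. We derive it from the six term exact sequence and the five lemma, starting from the defining relations of the quantum sphere. We then recover the main theorem of that paper \cite[Thm.~5.3]{ABL}, which identifies \eqref{gysin}, arrow by arrow, with the sequence of the mapping cone of $j$.

The original proof goes in the opposite direction. It presents $A$ as a graph algebra \cite{HS03} and appeals to the computation by Carey, Phillips and Rennie \cite{CPR} of the K-theory of mapping cones for such algebras. A shorter and more general route was found by Arici, Kaad and Landi \cite{AKL}. They recognize the total space of a principal circle bundle as a Cuntz--Pimsner algebra and apply the exact sequence of \cite{Pi}. The work is then done by Pimsner's theorem that a Toeplitz--Pimsner algebra is KK-equivalent to its coefficient algebra, whose proof constructs an inverse Kasparov class and a homotopy. The comparison with the mapping cone in that setting is a further theorem, due to Arici and Rennie \cite{AR}.

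For quantum lens spaces all of this can be replaced by one observation. To a $C^*$-algebra $C$ with a circle action we attach the `associated bundle with fibre $C$',
\begin{equation}\tag{\ref{assoc}}
\Gamma_n(C):=\big(C(\rS^{2n+1}_q)\otimes C\big)^{\U(1)} .
\end{equation}
This bundle is trivial over each cell of $\CP^n_q$, and so the five lemma gives the following.

\begin{prop*}{\bf\ref{key}.}
If an equivariant $*$-homomorphism $C\to C'$ is an isomorphism on ordinary K-theory, then so is the induced map $\Gamma_n(C)\to\Gamma_n(C')$.
\end{prop*}

We apply this to the inclusions of $\C$ in the Toeplitz algebra $\T$ and in the compact operators $\K$. It follows that the first two algebras in the extension
\begin{equation}\tag{\ref{disc}}
0\to\Gamma_n(\K)\to\Gamma_n(\T)\to A\to 0
\end{equation}
have the K-theory of $F$. The six term sequence of this extension is \eqref{gysin}. No inverse class or homotopy has to be constructed, and no K-group of $A$ or $F$ has to be known in advance.

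The ingredients have a history. The cells of the quantum sphere are due to Vaksman and Soibelman \cite{VS}. The use of a Toeplitz extension goes back to Pimsner and Voiculescu \cite{PV}, and \eqref{disc} is a model of the extension in \cite{Pi}. Closest in method is the work of D'Andrea, Hajac, Maszczyk and Zieli\'nski \cite{DHMZ}. In order to compare two kinds of quantum projective space, they thicken skeleta by quantum discs and prove by induction on the dimension that certain maps of fixed point algebras are isomorphisms on K-theory. The untwisting of a diagonal circle action is also used there and in \cite[\S2.3]{HNPSZ}. Our contribution is to notice that an induction of this kind yields the whole Gysin sequence.

\subsubsection*{Notation}
We fix $0<q<1$ and an integer $r\geq1$. Tensor products of $C^*$-algebras are maximal, hence exact in each variable. A \emph{K-equivalence} is a $*$-homomorphism inducing isomorphisms on $K_0$ and $K_1$. The standard basis of $\ell^2(\N)$ is $e_0,e_1,\dots$, and $e$ is the projection onto $\C e_0$. For basic K-theory and for Fredholm operators on Hilbert modules we refer to \cite{WO}.

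\section{The classical disc bundle}

This section serves only as motivation. Let $\U(1)$ rotate the closed unit disc with weight $r$. The bundle $B\to\CP^n$ associated with this action and with the Hopf fibration has the lens space $\rS^{2n+1}/\Z_r$ as its boundary. The classical Gysin sequence \cite[IV.1.13--14]{Ka} is the exact sequence of the pair $(B,\partial B)$, rewritten by means of
$$
K^*(B)\simeq K^*(\CP^n),\qquad K^*(B,\partial B)\simeq K^*(\CP^n).
$$
Both isomorphisms can be checked one cell of $\CP^n$ at a time.

We shall replace the closed disc by $\T$ and the open disc by $\K$, leaving the boundary circle unchanged. The advantage is that the second isomorphism, the Thom isomorphism, is then induced by a $*$-homomorphism just as the first one is.

\section{Quantum spheres and projective spaces}

We recall the algebras and line bundles which appear in the theorem, and prove the one structural fact about them that we need.

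\subsection{The cells of a quantum sphere}
For $n\geq0$, the $*$-algebra $\A(\rS^{2n+1}_q)$ has generators $z_0,\dots,z_n$ and relations
\begin{equation}\label{rel}
\begin{gathered}
z_jz_i=qz_iz_j\quad(i<j),\qquad z_i^*z_j=qz_jz_i^*\quad(i\neq j),\\
z_i^*z_i=z_iz_i^*+(1-q^2)\sum\nolimits_{j>i}z_jz_j^*,\qquad \sum\nolimits_i z_iz_i^*=1 .
\end{gathered}
\end{equation}
We write $\Sigma_n:=C(\rS^{2n+1}_q)$ for its universal $C^*$-completion, and put $\Sigma_{-1}:=0$. The circle acts by $\sigma_\lambda(z_i)=\lambda z_i$. An element $a$ has \emph{degree} $d$ if $\sigma_\lambda(a)=\lambda^da$ for all $\lambda$. The elements of degree zero form the algebra $F:=C(\CP^n_q)$.

Let $J_n$ be the closed ideal generated by $z_n$. Setting $z_n=0$ in \eqref{rel} gives an equivariant exact sequence
\begin{equation}\label{cell}
0\to J_n\to\Sigma_n\to\Sigma_{n-1}\to0 .
\end{equation}
The following description of $J_n$ goes back to \cite{VS}. We include a proof, since we need to keep track of the action. Let $\K_n$ denote the compact operators on $\ell^2(\N)^{\otimes n}$, so that $\K_0=\C$.

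\begin{prop}\label{trivial}
There is an isomorphism $J_n\simeq C(\U(1),\K_n)$ under which $\sigma$ becomes translation of the variable.
\end{prop}

\begin{proof}
Put $Qe_k=q^ke_k$ and $We_k=(1-q^{2k+2})^{1/2}e_{k+1}$. Since $QW=qWQ$, $WW^*=1-Q^2$ and $W^*W=1-q^2Q^2$, the formulae
$$
\pi(z_i)=Q^{\otimes i}\otimes W\otimes1^{\otimes(n-i-1)}\quad(i<n),\qquad \pi(z_n)=Q^{\otimes n}
$$
define a representation of $\Sigma_n$. Every basis vector is obtained, up to a scalar, by applying a word in the $\pi(z_i)$ to $e_0^{\otimes n}$. Set $\rho(a)(\lambda):=\pi(\sigma_\lambda(a))$. This turns $\sigma$ into translation, and it maps $J_n$ into $C(\U(1),\K_n)$ because $\pi(z_n)$ is compact. For $d\in\Z$ the functions $\rho(z_n^{k+d}z_n^{*k})$ converge uniformly to $\lambda^de^{\otimes n}$ as $k\to\infty$. Multiplying by words in the generators, we obtain every power of $\lambda$ times every matrix unit. Thus $\rho(J_n)=C(\U(1),\K_n)$.

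For injectivity on $J_n$, it suffices to show that an irreducible representation in which $z_n\neq0$ is equivalent to some $\pi\circ\sigma_\lambda$. By \eqref{rel}, $z_n$ is normal and $|z_n|z_i=qz_i|z_n|$ for $i<n$. So the kernel of $z_n$ is reducing, hence zero. The unitary phase of $z_n$ then commutes with every $z_i$, hence is a scalar. After composing with some $\sigma_\lambda$, we may assume that $z_n\geq0$.

Let $c=\|z_n\|$ and $g(t)=\max(t-qc,0)$. Then $g(z_n)\neq0$, while $g(z_n)z_i=z_ig(qz_n)=0$ for $i<n$. A unit vector $\xi$ in the range of $g(z_n)$ therefore satisfies
$$
z_i^*\xi=0\quad(i<n),\qquad z_n^*\xi=\xi ,
$$
where the last equation follows from $\sum z_iz_i^*=1$ and $z_n\geq0$. These equations determine the state $\langle\xi,\cdot\,\xi\rangle$, because \eqref{rel} allows us to move all starred letters in a word to the right. The cyclic vector $e_0^{\otimes n}$ of $\pi$ satisfies the same equations, so the two representations are equivalent.
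\end{proof}

\subsection{Line bundles}
The line bundle $\LL_N$ is the bimodule of polynomials of degree $-N$. The columns $\Psi_1:=(z_i^*)_i$ and $\Psi_{-1}:=(q^iz_i)_i$ are isometries. For the first this is one of the relations. For the second, put $y_i=\sum_{j\geq i}z_jz_j^*$; then $z_i^*z_i=y_i-q^2y_{i+1}$, and $\sum q^{2i}z_i^*z_i$ telescopes to $1$. The products of the entries of two isometric columns again form an isometric column. So for every $N\in\Z$ there is a column $\Psi_N$ with entries in $\LL_N$ and $\Psi_N^*\Psi_N=1$. The class $[\LL_N]\in K_0(F)$ is that of $\Psi_N\Psi_N^*$.

Tensoring with $\LL_N$ is the endomorphism
$$
\Lambda_N:K_0(F)\to K_0(F),\qquad \Lambda_N[p]=[\Psi_N\,p\,\Psi_N^*],
$$
where $\Psi_N$ stands for $1_m\otimes\Psi_N$ if $p\in\M_m(F)$. Another choice $\Psi_N'$ gives the same map, since $\Psi_N'\Psi_N^*$ has entries in $F$. It follows that
$$
\Lambda_0=1,\qquad\Lambda_N\Lambda_{N'}=\Lambda_{N+N'},\qquad\Lambda_N[\LL_{N'}]=[\LL_{N+N'}].
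$$
Thus $\Lambda_N$ is invertible, and it is the multiplication by $[\LL_N]$ used in \cite{ABL}. We set
\begin{equation}\label{euler}
\alpha:=1-\Lambda_{-r},\qquad\beta:=1-\Lambda_r,\qquad B_F:=-\Lambda_{-r},\qquad\text{so that}\quad\alpha=B_F\beta=\beta B_F .
\end{equation}
In particular, $\alpha$ and $\beta$ have the same kernel and the same image.

\section{Quantum lens spaces as boundaries}

The algebra $A:=C(\rL^{(n,r)}_q)$ consists of the elements of $\Sigma_n$ fixed by $\Z_r\subset\U(1)$. It is the closed span of the spaces $A_k$ of elements of degree $rk$, for $k\in\Z$, and $A_0=F$. In \cite{ABL} the algebras $A$ and $F$ are introduced as universal completions of their polynomial subalgebras; App.~\ref{app} recalls why this is the same thing.

\subsection{Associated bundles}
For a $C^*$-algebra $C$ with a continuous action of $\U(1)$, let
\begin{equation}\label{assoc}
\Gamma_n(C):=(\Sigma_n\otimes C)^{\U(1)}
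\end{equation}
be the fixed point algebra of the diagonal action. In particular $\Gamma_n(\C)=F$. Passing to fixed points preserves short exact sequences, since a lift of an invariant element can be averaged. The next result is the main step of the paper.

\begin{prop}\label{key}
If an equivariant $*$-homomorphism $C\to C'$ is a K-equivalence, then so is $\Gamma_n(C)\to\Gamma_n(C')$. Moreover $K_1(F)=0$.
\end{prop}

\begin{proof}
By Prop.~\ref{trivial}, $J_n\otimes C\simeq C(\U(1),\K_n\otimes C)$. An invariant function is determined by its value at $1$, and this value is arbitrary. So tensoring \eqref{cell} with $C$ and taking fixed points gives an exact sequence
$$
0\to\K_n\otimes C\to\Gamma_n(C)\to\Gamma_{n-1}(C)\to0 ,
$$
natural in $C$. Now argue by induction, starting from $\Gamma_{-1}=0$. The first claim follows from the five lemma applied to the six term sequences for $C$ and $C'$. The second follows from the six term sequence for $C=\C$, since $K_1(\K_n)=0$.
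\end{proof}

\subsection{The quantum disc bundle}
Let $\T$ be the $C^*$-algebra generated by the shift $se_k=e_{k+1}$, so that $e=1-ss^*$. It fits into the Toeplitz extension
$$
0\to\K\to\T\to C(\rS^1)\to0 .
$$
The maps $\C\to\K$, $1\mapsto e$, and $\C\to\T$, $1\mapsto1$, are K-equivalences. For the second this follows from the six term sequence, as $s$ has index $-1$.

Let $\U(1)$ act on $\ell^2(\N)$ by $e_k\mapsto\lambda^{-rk}e_k$, and hence on $\T$ by $s\mapsto\lambda^{-r}s$. Both maps above are then equivariant. By Prop.~\ref{key},
\begin{equation}\label{equiv}
\kappa:F\to\Gamma_n(\K),\quad a\mapsto a\otimes e,\qquad\text{and}\qquad\nu:F\to\Gamma_n(\T),\quad a\mapsto a\otimes1,
\end{equation}
are K-equivalences.

The algebra $\Gamma_n(C(\rS^1))$ consists of the continuous $f:\rS^1\to\Sigma_n$ with $f(\lambda^rw)=\sigma_\lambda(f(w))$. Evaluation at $1$ identifies it with $A$. Applying $\Gamma_n$ to the Toeplitz extension therefore gives
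\begin{equation}\label{disc}
0\to\Gamma_n(\K)\xrightarrow{\ \iota\ }\Gamma_n(\T)\xrightarrow{\ b\ }A\to0,\qquad\text{with}\quad b\circ\nu=j .
\end{equation}
A lift of $a\in A_k$ is $a\otimes s^k$ if $k\geq0$, and $a\otimes(s^*)^{-k}$ if $k<0$.

\section{The Gysin sequence}

What remains is to identify the maps in the six term sequence of \eqref{disc}.

\subsection{The index map}
Let $X=\bigoplus_{k\in\Z}A_k$ be the direct sum of the right Hilbert $F$-modules $A_k$, with inner products $\langle x,y\rangle=x^*y$. The algebra $A$ acts on $X$ by left multiplication. The generator $\mathfrak D$ of the circle action equals $k$ on $A_k$, so its non-negative spectral projection $P$ has range $X_+:=\bigoplus_{k\geq0}A_k$. The first map of the Gysin sequence \cite[\S5.1]{ABL} is
$$
\Ind[u]:=\mathrm{Index}\big(PuP:X_+^m\to X_+^m\big)\in K_0(F),\qquad u\in\M_m(A)\text{ unitary}.
$$
We recall what the index means. Write $\End(X_+)$ and $\K(X_+)$ for the adjointable and the compact operators. There is a canonical homomorphism $\rk:K_0(\K(X_+))\to K_0(F)$, which sends a compact projection to the class of its range. The index is the boundary map $K_1(\End(X_+)/\K(X_+))\to K_0(\K(X_+))$ followed by $\rk$. For a Fredholm operator with closed range it is the class of the kernel minus that of the cokernel.

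\subsection{Exactness of the sequence}

\begin{thm}\label{main}
The following sequence is exact:
\begin{equation}\label{gysin}
0\to K_1(A)\xrightarrow{\ \Ind\ }K_0(F)\xrightarrow{\ \alpha\ }K_0(F)\xrightarrow{\ j_*\ }K_0(A)\to 0 .
\end{equation}
\end{thm}

\begin{proof}
Since $K_1(F)=0$ and the maps \eqref{equiv} are K-equivalences, the six term sequence of \eqref{disc} reduces to the top row of the diagram
$$
\xymatrix{
0\ar[r]&K_1(A)\ar[r]^-{\delta}&K_0(\Gamma_n(\K))\ar[r]^-{\iota_*}&K_0(\Gamma_n(\T))\ar[r]^-{b_*}&K_0(A)\ar[r]&0\\
0\ar[r]&K_1(A)\ar@{=}[u]\ar[r]^-{\Ind}&K_0(F)\ar[u]^{\kappa_*}_{\simeq}\ar[r]^-{\beta}&K_0(F)\ar[u]^{\nu_*}_{\simeq}\ar[r]^-{j_*}&K_0(A)\ar@{=}[u]\ar[r]&0 .
}
$$
By \eqref{euler} it is enough to show that the squares commute. The right one does because $b\circ\nu=j$.

For the middle square, let $p$ be a projection over $F$. The matrix $w:=\Psi_rp\otimes s^*$ has invariant entries, and
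$$
w^*w=p\otimes(1-e),\qquad ww^*=\Psi_rp\Psi_r^*\otimes1 .
$$
Hence $[p\otimes e]=[p\otimes1]-[\Psi_rp\Psi_r^*\otimes1]$ in $K_0(\Gamma_n(\T))$, which says that $\iota_*\kappa_*=\nu_*\beta$.

For the left square, the map $(x_k)\mapsto\sum x_k\otimes e_k$ identifies $X_+$ with the invariant vectors of the Hilbert module $\Sigma_n\otimes\ell^2(\N)$. This gives a $*$-homomorphism $\theta:\Gamma_n(\T)\to\End(X_+)$. The ideal $\Gamma_n(\K)$ has the approximate unit $1\otimes(1-s^ls^{*l})$, which $\theta$ sends to the projections onto $A_0\oplus\dots\oplus A_{l-1}$. These are compact, since $x\mapsto\Psi_{rk}x$ identifies $A_k$ with the range of the matrix $\Psi_{rk}\Psi_{rk}^*$ over $F$. So $\theta$ maps $\Gamma_n(\K)$ into $\K(X_+)$ and induces a $*$-homomorphism
\begin{equation}\label{busby}
A\to\End(X_+)/\K(X_+).
\end{equation}
The lift of $a\in A_k$ given after \eqref{disc} acts as $PaP$. By linearity and continuity, \eqref{busby} sends every $a\in A$ to the class of $PaP$. Naturality of the boundary map now gives $\Ind=\rk\circ\theta_*\circ\delta$. Finally, for a projection $p\in\M_m(F)$ the range of $\theta(p\otimes e)$ is $pF^m$. Therefore $\rk\circ\theta_*=\kappa_*^{-1}$, and $\kappa_*\Ind=\delta$.
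\end{proof}

\subsection{Comparison with the mapping cone}
Let $M(F,A)$ be the algebra of continuous $f:[0,1]\to A$ with $f(0)=0$ and $f(1)\in F$, and let $S(A)=C_0((0,1),A)$. Evaluation at $1$ gives an extension
\begin{equation}\label{cone}
0\to S(A)\xrightarrow{\ i\ }M(F,A)\xrightarrow{\ \ev\ }F\to0 ,
\end{equation}
with exponential map $\partial:K_0(F)\to K_1(S(A))$.

The comparison in \cite{ABL} is expressed in the usual picture of relative K-theory (\cite[\S2]{Pu}, see also \cite[\S3.1]{CPR}). Elements of $K_0(M(F,A))$ are classes of partial isometries $v\in\M_m(A)$ with $v^*v,vv^*\in\M_m(F)$, modulo homotopy and direct sum with projections over $F$. Addition is direct sum, and rectangular matrices are padded with zeros. One has $\ev_*[v]=[v^*v]-[vv^*]$, and $K_0(S(A))$ is identified with $K_1(A)$ in such a way that $i_*[u]=[u]$. Besides $B_F$, the comparison maps are
\begin{gather}
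\hInd[v]:=\mathrm{Index}\big(PvP:v^*vX_+^m\to vv^*X_+^m\big),\label{hind}\\
B_A:=\Bott^{-1},\qquad\text{where}\quad\Bott[p]=[\exp(-2\pi\mathrm{i}tp)]\in K_1(S(A)).\notag
\end{gather}
The operator in \eqref{hind} has the parametrix $Pv^*P$, by \eqref{busby}. Its index is additive, and vanishes when $v$ is a projection over $F$. It is also homotopy invariant: along a path, $v^*v$ and $vv^*$ can be made constant by paths of unitaries over $F$, and these commute with $P$. So $\hInd$ is a homomorphism on $K_0(M(F,A))$.\footnote{We define $\Ind$ and $\hInd$ by the explicit formulae given for them in \cite[\S\S5.1--5.2]{ABL}. The notation refers to their other description there as Kasparov products, which for $\hInd$ is \cite[Thm.~5.1]{CPR}. That description plays no part in our proofs.}

\begin{thm}\label{diagram}
The diagram
$$
\xymatrix{
0\ar[r]&K_1(A)\ar[r]^-{i_*}\ar[d]^{\id}&K_0(M(F,A))\ar[r]^-{\ev_*}\ar[d]^{\hInd}&K_0(F)\ar[r]^-{\partial}\ar[d]^{B_F}&K_1(S(A))\ar[r]\ar[d]^{B_A}&0\\
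0\ar[r]&K_1(A)\ar[r]^-{\Ind}&K_0(F)\ar[r]^-{\alpha}&K_0(F)\ar[r]^-{j_*}&K_0(A)\ar[r]&0
}
$$
is commutative, its rows are exact and its vertical arrows are isomorphisms.
\end{thm}

\begin{proof}
The left square commutes by the definitions. Lifting a projection $p$ over $F$ to $t\mapsto tp$ gives $\partial[p]=[\exp(2\pi\mathrm{i}tp)]$, so $B_A\partial=-j_*$. Also $j_*B_F=-j_*$, because $\Psi_{-r}$ has entries in $A$. Thus the right square commutes, and $\partial$ is onto by Thm.~\ref{main}. The rest of the top row is exact by the six term sequence of \eqref{cone}, as $K_1(F)=0$.

By \eqref{euler}, the middle square commutes if
\begin{equation}\label{middle}
\ev_*=\beta\circ\hInd .
\end{equation}
Both sides vanish on the image of $i_*$, by Thm.~\ref{main}. Next take $v=\Psi_rp$, with $p\in\M_m(F)$ a projection, so that $\ev_*[v]=\beta[p]$. The entries of $v$ lie in $A_{-1}$. Hence $v$ maps the $k$-th summand of its initial space isomorphically onto the $(k-1)$-th summand of its final space. The operator in \eqref{hind} is therefore onto, with kernel $pA_0^m=pF^m$. So $\hInd[v]=[p]$, and \eqref{middle} holds on $[v]$.

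These two kinds of classes generate $K_0(M(F,A))$. Indeed, for any $x$ in this group, $\ev_*x$ lies in $\ker\partial=\ker j_*$. By Thm.~\ref{main} it equals $\beta([p]-[p'])$ for some projections $p,p'$. Then $x-[\Psi_rp]+[\Psi_rp']$ lies in the kernel of $\ev_*$, which is the image of $i_*$. This proves \eqref{middle}.

The maps $\id$, $B_F$ and $B_A$ are isomorphisms, and so is $\hInd$ by the five lemma.
\end{proof}

\section{Final remarks}

The presentation $K_0(F)\simeq\Z[u]/(u^{n+1})$ with $u=1-[\LL_{-1}]$, obtained from index pairings in \cite{DL,ABL}, was not needed above. It enters only when one wants to evaluate the sequence, and it then gives the groups found in \cite[\S6]{ABL}:
$$
K_1(A)\simeq\Z u^n,\qquad K_0(A)\simeq\Z[u]\big/\big(u^{n+1},\,1-(1-u)^r\big).
$$

We used two properties of the quantum sphere: the existence of the columns $\Psi_{\pm1}$, and a finite chain of invariant ideals on whose subquotients the circle bundle is trivial. The proofs apply to any unital $C^*$-algebra with a circle action having these properties. For a principal circle bundle with no such chain, the sequence is still supplied by Pimsner's theorem, as in \cite{AKL}.

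\appendix

\section{Universal completions}\label{app}

Let $G$ be $\{0\}$ or $r\Z$, and let $\B\subset\A:=\A(\rS^{2n+1}_q)$ be the span of the polynomials with degree in $G$. By averaging, the closure of $\B$ in $\Sigma_n$ is $F$ or $A$ respectively. We check by the standard induction of representations that this closure is the universal completion of $\B$.

Let $\varphi$ be a unital $*$-representation of $\B$ on a Hilbert space $H$, and let $\tau:\A\to\B$ delete the components with degree outside $G$. On $\A\otimes H$ put
$$
\langle x\otimes\xi,y\otimes\eta\rangle:=\langle\xi,\varphi(\tau(x^*y))\eta\rangle .
$$
Components with degrees in different cosets of $G$ are orthogonal. If $x,y$ have degrees in $N+G$, then $x^*y=(\Psi_Nx)^*(\Psi_Ny)$ and both columns have entries in $\B$. So the form is positive semi-definite. Left multiplication is a $*$-representation of $\A$ for this form, and the generators act as contractions because $\sum z_iz_i^*=1$. It therefore extends to a representation of $\Sigma_n$ on the Hausdorff completion. For $x\in\B$ we have $\|x\otimes\xi\|=\|\varphi(x)\xi\|$ and $\|1\otimes\xi\|=\|\xi\|$. Hence $\|\varphi(x)\|\leq\|x\|_{\Sigma_n}$, as required.

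\begin{thebibliography}{99}

\bibitem{ABL}
F.~Arici, S.~Brain, G.~Landi, \emph{The Gysin Sequence for Quantum Lens Spaces}, J. Noncommut. Geom. 9 (2015), 1077--1111; arXiv:1401.6788.

\bibitem{AKL}
F.~Arici, J.~Kaad, G.~Landi, \emph{Pimsner Algebras and Gysin Sequences from Principal Circle Actions}, J. Noncommut. Geom. 10 (2016), 29--64.

\bibitem{AR}
F.~Arici, A.~Rennie, \emph{The Cuntz--Pimsner Extension and Mapping Cone Exact Sequences}, arXiv:1605.08593.

\bibitem{CPR}
A.L.~Carey, J.~Phillips, A.~Rennie, \emph{A Noncommutative Atiyah--Patodi--Singer Index Theorem in KK-Theory}, J. reine angew. Math. 643 (2010), 59--109; arXiv:0711.3028.

\bibitem{DHMZ}
F.~D'Andrea, P.M.~Hajac, T.~Maszczyk, B.~Zieli\'nski, \emph{Quantum CW-Complexes in a Waldhausen Category for Unital $C^*$-Algebras}, arXiv:2002.09015, version of September 2026.

\bibitem{DL}
F.~D'Andrea, G.~Landi, \emph{Bounded and Unbounded Fredholm Modules for Quantum Projective Spaces}, J. K-Theory 6 (2010), 231--240.

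\bibitem{HNPSZ}
P.M.~Hajac, R.~Nest, D.~Pask, A.~Sims, B.~Zieli\'nski, \emph{The K-Theory of Twisted Multipullback Quantum Odd Spheres and Complex Projective Spaces}, arXiv:1512.08816.

\bibitem{HS03}
J.H.~Hong, W.~Szyma\'nski, \emph{Quantum Lens Spaces and Graph Algebras}, Pac. J. Math. 211 (2003), 249--263.

\bibitem{Ka}
M.~Karoubi, \emph{K-Theory: an Introduction}, Grundlehren der math. Wiss. 226, Springer, 1978.

\bibitem{Pi}
M.V.~Pimsner, \emph{A Class of $C^*$-Algebras Generalizing both Cuntz--Krieger Algebras and Crossed Products by $\Z$}, in: ``Free Probability Theory'', Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{PV}
M.~Pimsner, D.~Voiculescu, \emph{Exact Sequences for K-Groups and Ext-Groups of Certain Cross-Product $C^*$-Algebras}, J. Operator Theory 4 (1980), 93--118.

\bibitem{Pu}
I.~Putnam, \emph{An Excision Theorem for the K-Theory of $C^*$-Algebras}, J. Operator Theory 38 (1997), 151--171.

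\bibitem{VS}
L.~Vaksman, Ya.~Soibelman, \emph{The Algebra of Functions on the Quantum Group $\mathrm{SU}(n+1)$ and Odd-Dimensional Quantum Spheres}, Leningrad Math. J. 2 (1991), 1023--1042.

\bibitem{WO}
N.E.~Wegge-Olsen, \emph{K-Theory and $C^*$-Algebras: a Friendly Approach}, Oxford University Press, 1993.

\end{thebibliography}
\end{document}
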